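\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bp}{\mathscr{B}^+}
\newcommand{\Bm}{\mathscr{B}^-}
\newcommand{\Bpm}{\mathscr{B}^\pm}
\DeclareMathOperator{\orm}{Orm}

\begin{document}

\title[Path reduction by a change of time]
{Path reduction for convex conservation laws\\ by a change of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoel, Karlsen, Risebro, and Storr{\o}sten proved that the continuous path
driving a one-dimensional conservation law with strictly convex flux can be
exchanged for its piecewise linear ``oscillating running min/max'' without
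altering the solution at the final time. We give a short proof of this theorem.
As long as the path sets no new minimum, the kinetic function, read along
characteristics, is that of an ordinary entropy solution evaluated at the
running maximum of the path. This is verified by one change of variables in the
entropy defect measure. Neither the path nor the initial datum is approximated.
We also recover the one-sided Lipschitz bounds and the criterion for
equivalence of paths found by the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the Cauchy problem
\begin{equation}\label{eq:scl}
 \begin{cases}
  \partial_t u+\partial_x f(u)\,\dot z=0 & \text{on } (0,\tau)\times\R,\\
  u(0,\cdot)=u_0\in X:=(L^1\cap L^\infty)(\R),
 \end{cases}
\end{equation}
in which the path $z$ is only continuous. Throughout,
\begin{equation}\label{eq:Af}\tag{$\mathcal A_f$}
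 f\in C^2(\R)\quad\text{and}\quad f' \text{ is strictly increasing}.
\end{equation}
In particular, $f''$ is allowed to have zeros.

Solutions are understood in the pathwise sense of Lions, Perthame, and
Souganidis \cite{LPS}, in which the kinetic equation
$\partial_t\chi+f'(\xi)\dot z\,\partial_x\chi=\partial_\xi m$ is written along
its characteristics. Let $\chi(\xi,u)=\mathbf 1_{\xi<u}-\mathbf 1_{\xi<0}$. For
$s\in\R$, $w\in X$, and $\varphi\in C^1_c(\R^2)$, set
\[
 \chi_s[w](x,\xi):=\chi\bigl(\xi,w(x+sf'(\xi))\bigr),\qquad
 \varphi_s(x,\xi):=\varphi\bigl(x-sf'(\xi),\xi\bigr).
\]
Given $z\in C([t_0,t_1])$, a bounded function $u\in C([t_0,t_1];L^1(\R))$ is an
\emph{entropy solution driven by $z$} if there is a finite measure $m\ge0$ on
$(t_0,t_1]\times\R^2$ such that $g(t):=\chi_{z(t)}[u(t)]$ satisfies
\begin{equation}\label{eq:kin}
 \iint_{\R^2}\bigl(g(t)-g(t_0)\bigr)\varphi\,dx\,d\xi
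 =-\int_{(t_0,t]\times\R^2}
 \partial_\xi\bigl[\varphi_{z(\theta)}(x,\xi)\bigr]\,dm(\theta,x,\xi)
\end{equation}
for all $t\in[t_0,t_1]$ and $\varphi\in C^1_c(\R^2)$. This is the
time-integrated form of \cite[Definition~3.1]{LPS}; the tensor products used
there as test functions span a dense subspace of $C^1_c(\R^2)$. Adding a
constant $c$ to $z$ only replaces $\varphi$ by $\varphi_c$, so $z(t_0)$ need not
vanish. We call $g(t)$ the \emph{state} of the solution at time $t$.

We use three standard facts. The first two give \eqref{eq:scl} its meaning, and
the third concerns only the path $z(t)=t$.
\begin{itemize}
\item[(W)] \emph{Well-posedness} \cite[Theorem~3.2]{LPS}. For each continuous
path and each initial datum in $X$ there is exactly one entropy solution. Two
solutions driven by the same path satisfy
$\|u(t)-\tilde u(t)\|_{L^1}\le\|u(t_0)-\tilde u(t_0)\|_{L^1}$.
\item[(K)] \emph{Kinetic formulation} \cite{LPT,LPS}. The entropy solutions
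driven by $z(t)=t$ are the Kru\v{z}kov solutions of
$\partial_tv+\partial_xf(v)=0$ with data in $X$.
\item[(O)] \emph{Ole\u{\i}nik's inequality} \cite[\S11.2]{Daf}, \cite{Hoff}. If
$v$ is such a Kru\v{z}kov solution on $[a,c]\times\R$, then
$x\mapsto x-(s-a)f'(v(s,x))$ is nondecreasing for each
$s\in[a,c]$.\footnote{Inequalities in $x$ are meant outside a null set.
Textbooks often state (O) for $f''>0$. The case \eqref{eq:Af} follows by
considering $f(u)+\varepsilon u^2$, since Kru\v{z}kov solutions depend
continuously on the flux \cite[Chapter~2]{HR}.}
\end{itemize}

The main theorem of Hoel, Karlsen, Risebro, and Storr{\o}sten \cite{HKRS} says
that $u(\tau)$ is unchanged when $z$ is replaced by a polygon through its
alternating record values, where records that are small relative to the
regularity of $u_0$ are discarded. Its numerical use is explored in
\cite{HKRSnum}. The proof in \cite{HKRS} derives a two-sided refinement of (O)
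by generalized characteristics, propagates it along piecewise linear paths, and
constructs reparametrizations that match the running extrema of two such paths.
It then approximates the path, using a stability estimate for $BV$ data, and
finally approximates the data.

We keep the guiding observation of \cite{HKRS}, that entropy is dissipated only
when the path reaches new values, but we use it to write the solution down.
Suppose for instance that $z(0)=0$ and $z\ge0$. Let
$\rho(t)=\max_{[0,t]}z$, and let $v$ be the Kru\v{z}kov solution starting from
$u_0$. We shall see that $g(t)=\chi_{\rho(t)}[v(\rho(t))]$, that is,
\[
 u(t,x)=\int_\R\chi\Bigl(\xi,\,
 v\bigl(\rho(t),\,x+(\rho(t)-z(t))f'(\xi)\bigr)\Bigr)\,d\xi .
\]
Indeed, (O) ensures that the integrand is again a $\chi$-function. To obtain
\eqref{eq:kin}, one moves the defect measure of $v$ from the time $s$ to the
first time at which $z$ equals $s$. No regularity of $z$ enters. Applying this
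argument once on each side of the polygon proves the theorem.

The closest other work is that of Gassiat, Gess, Lions, and Souganidis
\cite{GGLS}, who independently reduced the path for convex Hamilton--Jacobi
equations. They deduce from the control representation that solutions depend
monotonically on piecewise linear paths, and they reach continuous paths by
approximation; see Remark~\ref{rem:GGLS} for a comparison. Our
Lemma~\ref{lem:free} is the method of characteristics in kinetic form. Free
transport of $\chi$-functions goes back to Brenier \cite{Bre}, and it is well
known that Ole\u{\i}nik's inequality characterizes attainable profiles; see,
e.g., \cite{CP}. The step that appears to be new is the change of time in
Lemma~\ref{lem:time}.

Section~\ref{sec:main} contains the notation and the statements, and
Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

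The definitions and theorems of this section are those of \cite{HKRS}, which we
cite with the numbering of the arXiv version. Fix $M_\pm\in[0,\infty]$ such that
\begin{equation}\label{eq:M}
 -M_-\le\frac{f'(u_0(y))-f'(u_0(x))}{y-x}\le M_+,\qquad x<y,
\end{equation}
and agree that $1/0=\infty$ and $1/\infty=0$. Let $C_0([0,\tau])$ be the set of
continuous paths with $z(0)=0$. The truncated running extrema of such a path are
\[
 \rho_z^+(t):=\max\Bigl\{\frac1{M_-},\,\max_{[0,t]}z\Bigr\},\qquad
 \rho_z^-(t):=\min\Bigl\{-\frac1{M_+},\,\min_{[0,t]}z\Bigr\},
\]
and its record times are the elements of
\[
 \Bpm_z:=\bigl\{t\in[0,\tau]:\rho^\pm_z(s)\ne\rho^\pm_z(t)
 \text{ for all }0\le s<t\bigr\}.
\]
Two properties can be read off from these formulas.
\begin{itemize}
\item[(B1)] The set $\Bpm_z\cap[0,t]$ has a largest element, namely the first
time at which $\rho_z^\pm$ takes the value $\rho_z^\pm(t)$. Hence $\rho_z^\pm$
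is constant on $[s,t]$ whenever $(s,t]\cap\Bpm_z=\emptyset$.
\item[(B2)] If $0<t\in\Bpm_z$, then $z(t)=\rho^\pm_z(t)$ and $\pm z(t)>0$. Hence
$\Bp_z\cap\Bm_z=\{0\}$.
\end{itemize}

\begin{definition}[Oscillating running min/max]\label{def:orm}
Put $\tau_0=\tau$ and, as long as $\tau_n>0$,
\[
 \tau_{n+1}:=\begin{cases}
  \max\bigl(\Bm_z\cap[0,\tau_n]\bigr)&\text{if }\tau_n\in\Bp_z,\\
  \max\bigl(\Bp_z\cap[0,\tau_n]\bigr)&\text{if }\tau_n\in\Bm_z,\\
  \max\bigl((\Bp_z\cup\Bm_z)\cap[0,\tau_n]\bigr)&\text{otherwise}.
 \end{cases}
\]
If this strictly decreasing sequence ends with $\tau_N=0$, we say that
$\orm_{\tau,M_\pm}(z)$ is well defined. It is then the path that agrees with $z$
at each $\tau_n$ and is affine on each $[\tau_{n+1},\tau_n]$.
\end{definition}

Write $z_1\sim z_2$ if the entropy solutions starting from $u_0$ and driven by
$z_1$ and $z_2$ coincide at time $\tau$. Our object is the following theorem.

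\begin{theorem}[{\cite[Theorem~2.4]{HKRS}}]\label{thm:orm}
Assume \eqref{eq:Af}, let $u_0\in X$ satisfy \eqref{eq:M}, and let
$z\in C_0([0,\tau])$ be such that $\orm_{\tau,M_\pm}(z)$ is well defined. Then
$z\sim\orm_{\tau,M_\pm}(z)$.
\end{theorem}

The same argument yields two companion results, in which
$\orm_{\tau,M_\pm}(z)$ need not be well defined.

\begin{theorem}[{\cite[Theorem~2.5]{HKRS}}]\label{thm:osb}
Assume \eqref{eq:Af}, let $u_0\in X$ satisfy \eqref{eq:M}, and let
$z\in C_0([0,\tau])$. For every $t\in[0,\tau]$, the entropy solution of
\eqref{eq:scl} obeys
\[
 -\frac1{\rho_z^+(t)-z(t)}\le\frac{f'(u(t,y))-f'(u(t,x))}{y-x}
 \le\frac1{z(t)-\rho^-_z(t)}
\]
for $x<y$ outside a null set. The bounds therefore hold also for the one-sided
essential limits of $u(t)$, wherever these exist.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.8]{HKRS}}]\label{thm:gen}
Assume \eqref{eq:Af}, let $u_0\in X$ satisfy \eqref{eq:M}, and let
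$z_1,z_2\in C_0([0,\tau])$ have the same value at $\tau$. If
\[
 \rho^+_{z_1}\circ\alpha_1=\rho^+_{z_2}\circ\alpha_2
 \quad\text{and}\quad
 \rho^-_{z_1}\circ\alpha_1=\rho^-_{z_2}\circ\alpha_2
\]
for some nondecreasing surjections $\alpha_1,\alpha_2:[0,\tau]\to[0,\tau]$, then
$z_1\sim z_2$.
\end{theorem}

\begin{remark}\label{rem:GGLS}
The reduction in \cite{GGLS} holds in every dimension and for $x$-dependent
Hamiltonians, a generality that we do not claim. It does not, however, contain
Theorem~\ref{thm:orm}. Its reduced path retains the successive extrema that
follow the last global extremum, and it takes no account of $M_\pm$. On that
route, the first and last sides of $\orm_{\tau,M_\pm}(z)$ require additional
arguments, as does the passage from viscosity to entropy solutions. Below, one
lemma covers all sides. For Hamilton--Jacobi counterparts of
Theorem~\ref{thm:osb}, see \cite{GG,LS}.
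\end{remark}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Free transport}
A function $w\in X$ is recovered from $s$ and $g=\chi_s[w]$ by
\begin{equation}\label{eq:inv}
 w(x)=\int_\R g\bigl(x-sf'(\xi),\xi\bigr)\,d\xi .
\end{equation}
The map $\chi_0$ preserves $L^1$ distances, and the shears
$(x,\xi)\mapsto(x+sf'(\xi),\xi)$ act on $L^1(\R^2)$ as a strongly continuous
group of isometries. So, if $g(t)=\chi_{z(t)}[u(t)]$ with $z$ continuous, then
$u$ is bounded and continuous in $L^1(\R)$ exactly when $g$ vanishes outside a
fixed strip $|\xi|\le R$ and is continuous in $L^1(\R^2)$.

For $a\le b$, define
\[
 \K[a,b]:=\bigcap_{a\le s\le b}\bigl\{\chi_s[w]:w\in X\bigr\}.
\]
These are the states that are compatible with every position of the path in
$[a,b]$.

\begin{lemma}\label{lem:free}
Let $w\in X$ and $p\le0\le q$. If $P_r(y):=y+rf'(w(y))$ is nondecreasing for
$r=p$ and for $r=q$, then $\chi_s[w]\in\K[s+p,s+q]$ for every $s\in\R$.
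\end{lemma}

\begin{proof}
Fix $r\in[p,q]$. We seek $\tilde w\in X$ with
$\chi_s[w]=\chi_{s+r}[\tilde w]$, and we may assume $r\neq0$. Being a convex
combination of $P_p$ and $P_q$, the function $P_r$ is nondecreasing. Passing to
the left continuous representative of $w$, we may assume that this holds
everywhere. For fixed $x$,
\[
 f'\bigl(w(x-rf'(\xi))\bigr)-f'(\xi)=\frac{P_r(x-rf'(\xi))-x}{r},
\]
and the right-hand side is nonincreasing in $\xi$, whatever the sign of $r$.
Since $f'$ is strictly increasing, the set $\{\xi:\xi<w(x-rf'(\xi))\}$ is
therefore a left half-line. Its endpoint $\tilde w(x)$ satisfies
$|\tilde w(x)|\le\|w\|_\infty$ and
\[
 \chi\bigl(\xi,w(x-rf'(\xi))\bigr)=\chi(\xi,\tilde w(x))
 \qquad\text{for }\xi\ne\tilde w(x).
\]
By Fubini's theorem, $\tilde w$ is measurable and
$\|\tilde w\|_{L^1}=\|w\|_{L^1}$. Replacing $x$ by $x+(s+r)f'(\xi)$ gives
$\chi_s[w]=\chi_{s+r}[\tilde w]$.
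\end{proof}

\subsection{Solutions by a change of time}
The point of the next lemma is that the curve $G$ does not depend on the path.

\begin{lemma}\label{lem:time}
Let $a\le b\le c$ and $g_0\in\K[a,b]$. There are states $G(s)\in\K[a,s]$,
$b\le s\le c$, with the following property. If $z:[t_0,t_1]\to[a,c]$ is
continuous and $z(t_0)\le b$, then the entropy solution driven by $z$ with state
$g_0$ at time $t_0$ has the state
\[
 g(t)=G(\rho(t)),\qquad\text{where}\quad
 \rho(t):=\max\Bigl\{b,\max_{[t_0,t]}z\Bigr\}.
\]
\end{lemma}

\begin{proof}
For $s\in[a,b]$, define $v(s)\in X$ by $\chi_s[v(s)]=g_0$. On $[b,c]$, let $v$
be the Kru\v{z}kov solution starting from $v(b)$, and let $\mu$ be its measure
on $(b,c]\times\R^2$, given by (K). Put $G(s):=\chi_s[v(s)]$. Then, for all
$s\in[a,c]$,
\begin{equation}\label{eq:G}
 \iint_{\R^2}\bigl(G(s)-g_0\bigr)\varphi\,dx\,d\xi
 =-\int_{(b,s]\times\R^2}\partial_\xi\bigl[\varphi_r(x,\xi)\bigr]\,d\mu(r,x,\xi),
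\end{equation}
both sides being zero when $s\le b$. By (K), $v$ is thus a Kru\v{z}kov solution
on the whole of $[a,c]$. By (O), Lemma~\ref{lem:free} applies to $v(s)$ with
$p=a-s$ and $q=0$. Hence $G(s)\in\K[a,s]$.

Now take $z$ as in the statement. Since $a\le z(t)\le\rho(t)$, there is
$u(t)\in X$ with
\[
 \chi_{z(t)}[u(t)]=G(\rho(t)).
\]
The curve $G\circ\rho$ is continuous, vanishes outside a fixed strip, and starts
at $g_0$. So $u$ is bounded, is continuous in $L^1(\R)$, and has the prescribed
initial state. In view of (W), it remains only to verify \eqref{eq:kin}.

For $r\in(b,\rho(t_1)]$, let $\sigma(r)\in(t_0,t_1]$ be the first time at which
$z$ equals $r$. The function $\sigma$ is increasing, and
\[
 z(\sigma(r))=r,\qquad\qquad \sigma(r)\le t\iff r\le\rho(t).
\]
Let $m$ be the image of $\mu$, restricted to $(b,\rho(t_1)]\times\R^2$, under
$(r,x,\xi)\mapsto(\sigma(r),x,\xi)$. This is a finite nonnegative measure, and
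\[
 \int_{(b,\rho(t)]\times\R^2}\partial_\xi[\varphi_r]\,d\mu(r,x,\xi)
 =\int_{(t_0,t]\times\R^2}\partial_\xi[\varphi_{z(\theta)}]\,dm(\theta,x,\xi).
\]
Therefore \eqref{eq:G}, taken at $s=\rho(t)$, is precisely \eqref{eq:kin}.
\end{proof}

\subsection{Equivalence}
If $u(t,x)$ is an entropy solution driven by $z$, with state $g(t,x,\xi)$, then
$u(t,-x)$ is one driven by $-z$, with state $g(t,-x,\xi)$. This
\emph{reflection} sends $\K[a,b]$ to $\K[-b,-a]$ and $\rho^\pm$ to $-\rho^\mp$.
It exchanges $M_+$ with $M_-$ and $\Bp$ with $\Bm$, and it preserves the times
$\tau_n$.

If $M_+=0$ or $M_-=0$, then $u_0$ is monotone and integrable. In that case
$u\equiv0$ for every path, and all three theorems are trivial. From now on
$M_\pm>0$, so that $\rho_z^\pm$ are finite.

\begin{proof}[Proof of Theorem~\ref{thm:orm}]
Let $g$ and $\tilde g$ be the states of the solutions driven by $z$ and by
$\tilde z:=\orm_{\tau,M_\pm}(z)$. We show, for $n=N,N-1,\dots,0$, that
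\begin{equation}\label{eq:ind}
 g(\tau_n)=\tilde g(\tau_n)\in\K\bigl[\rho_z^-(\tau_n),\rho_z^+(\tau_n)\bigr].
\end{equation}
As $z(\tau)=\tilde z(\tau)$, the case $n=0$ and \eqref{eq:inv} then give the
theorem.

For $n=N$, both states equal $\chi_0[u_0]$. By \eqref{eq:M},
Lemma~\ref{lem:free} applies to $u_0$ with $p=-1/M_+$ and $q=1/M_-$, which
proves \eqref{eq:ind}.

Suppose that \eqref{eq:ind} holds at $\tau_{n+1}$. By (B2) and reflection, we
may assume $\tau_n\notin\Bm_z$. Set
\[
 I=[\tau_{n+1},\tau_n],\qquad a=\rho_z^-(\tau_{n+1}),\qquad
 b=\rho_z^+(\tau_{n+1}),\qquad c=\rho_z^+(\tau_n).
\]
By Definition~\ref{def:orm}, the interval $(\tau_{n+1},\tau_n]$ does not meet
$\Bm_z$, so $\rho_z^-(\tau_n)=a$ by (B1). Hence $z$ maps $I$ into $[a,c]$ and
starts in $[a,b]$, and the same is true of its chord $\tilde z$. If
$\tau_n\in\Bp_z$, both paths end at $c$, by (B2). Otherwise
$(\tau_{n+1},\tau_n]$ does not meet $\Bp_z$ either, and $b=c$. In both cases
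\[
 \max\Bigl\{b,\max_I z\Bigr\}=\max\Bigl\{b,\max_I\tilde z\Bigr\}=c .
\]
Lemma~\ref{lem:time}, with $g_0=g(\tau_{n+1})=\tilde g(\tau_{n+1})$, now gives
$g(\tau_n)=G(c)=\tilde g(\tau_n)$ and $G(c)\in\K[a,c]$. This is \eqref{eq:ind}.
\end{proof}

\subsection{The companion results}
In proving Theorems \ref{thm:osb} and \ref{thm:gen}, we may assume
$\min\{M_+,M_-\}<\infty$. Indeed, if $M_+=M_-=\infty$, replace $u_0$ by the value
at time $\varepsilon$ of the Kru\v{z}kov solution starting from $u_0$. By (O),
the new datum satisfies \eqref{eq:M} with $M_+=1/\varepsilon$ and $M_-=\infty$.
This leaves $\rho^+$ unchanged and turns $\rho^-$ into
$\min\{\rho^-,-\varepsilon\}$, which strengthens the conclusion of
Theorem~\ref{thm:osb} and preserves the hypothesis of Theorem~\ref{thm:gen}.
Both conclusions pass to the limit $\varepsilon\downarrow0$ by (W).

Under this assumption, $\orm_{\tau,M_\pm}(z)$ is well defined for every
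$z\in C_0([0,\tau])$. Otherwise the times $\tau_n>0$, $n\ge1$, would converge
while alternating between $\Bp_z$ and $\Bm_z$. By (B2) we would have
$|z(\tau_n)-z(\tau_{n+1})|\ge1/M_++1/M_->0$, against the continuity of $z$.

\begin{proof}[Proof of Theorem~\ref{thm:osb}]
Since $\tau$ is arbitrary, take $t=\tau$. By \eqref{eq:ind}, we can define
$v(s)\in X$ for $\rho^-_z(\tau)\le s\le z(\tau)$ by $\chi_s[v(s)]=g(\tau)$. By
(K) with $m=0$, this is a Kru\v{z}kov solution, and $v(z(\tau))=u(\tau)$. The
upper bound is now (O), and the lower bound follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\tau_0>\dots>\tau_N$ be the times of Definition~\ref{def:orm} for $z_1$.
Choose $\tau=\theta_0>\dots>\theta_N=0$ with $\alpha_1(\theta_n)=\tau_n$, and put
$\tau_n'=\alpha_2(\theta_n)$. Then $\tau=\tau'_0\ge\dots\ge\tau_N'=0$ and
$\rho^\pm_{z_2}(\tau_n')=\rho^\pm_{z_1}(\tau_n)$.

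Let $g_i$ be the state of the solution driven by $z_i$, so that
$g_1(0)=g_2(0)$. Suppose $g_1(\tau_{n+1})=g_2(\tau'_{n+1})$. After a reflection
we may assume $\tau_n\notin\Bm_{z_1}$, and we define $a,b,c$ for $z_1$ as in the
proof of Theorem~\ref{thm:orm}. The common state lies in $\K[a,b]$ by
\eqref{eq:ind}. On $[\tau'_{n+1},\tau'_n]$, the path $z_2$ takes values in
$[a,c]$, starts in $[a,b]$, and satisfies $\max\{b,\max z_2\}=c$. Hence
Lemma~\ref{lem:time} gives $g_1(\tau_n)=G(c)=g_2(\tau_n')$. By induction
$g_1(\tau)=g_2(\tau)$. Since $z_1(\tau)=z_2(\tau)$, formula \eqref{eq:inv} shows
that $z_1\sim z_2$.
\end{proof}

\end{document}
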